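\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Flag amplituhedra of small corank]
{Tilings and topology of flag amplituhedra of small corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barkley, Karp and Xie defined flag amplituhedra and asked for their tilings
and their topology. We determine all tilings of the flag amplituhedron
obtained by restricting totally nonnegative complete flags in $\R^n$ to a
hyperplane. The tiles are counted by the Catalan number $C_n$, and the
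tilings correspond to the dissections of a cone spanned by rows of Pascal's
triangle. We also show that for flags of any type, restriction to a subspace
of dimension or codimension at most three gives a closed ball.
\end{abstract}
\maketitle

\section{Introduction}

The tree amplituhedron $\A_{n,k,m}$ of Arkani-Hamed and Trnka \cite{AT} is
the image of the totally nonnegative Grassmannian of $k$-planes in $\R^n$
under a linear map $\R^n\to\R^{k+m}$ with positive maximal minors. A tiling is
a collection of totally nonnegative cells which map injectively onto disjoint
open sets with dense union. Tilings are known for $m=1$ \cite{KW}, for $m=2$
\cite{BH,PSW} and for $m=4$ \cite{ELT}.

Recently Barkley, Karp and Xie \cite{BKX} extended the construction to flag
varieties. In the case which concerns us one fixes a totally negative
subspace $V\subset\R^n$, and sends a flag $U$ to the pair of flags $U\cap V$
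and $(U+V)/V$. The image of Lusztig's totally nonnegative flag variety is
called a flag amplituhedron. They pose the problem of finding tilings of these
spaces \cite[Problem~5.2]{BKX}, and ask whether they are closed balls
\cite[Problem~5.3]{BKX}. They work out a two-dimensional example for $SL_4$,
for which they construct two tilings.

Here we solve the tiling problem for complete flags in $\R^n$, for every $n$,
when $V$ is a hyperplane or a line. The flag amplituhedron then has dimension
$\binom{n-1}2$. We show that exactly $\frac1{n+1}\binom{2n}n$ cells are tiles.
They correspond to the bases in an explicit configuration of $2n-2$ vectors in
$\R^{n-1}$, and a set of tiles is a tiling if and only if the corresponding
simplicial cones dissect the cone spanned by the configuration. This is
Theorem~\ref{t:tilings}, which also exhibits a tiling for each $n$.

The proof rests on Proposition~\ref{p:fibre}, a description of the fibres of
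the restriction map. A totally positive flag is built from the standard basis
by a triangular recursion, as in de Casteljau's algorithm for B\'ezier curves.
We show that its fibre consists of the ways of writing $(1,\dots,1)$ as a
nonnegative combination of the vectors on the two sides of the triangle.

The closest earlier results concern tree amplituhedra with $n=k+m+1$. For even
$m$ the parity duality of Galashin and Lam \cite{GL} relates their tilings to
triangulations of cyclic polytopes. The idea of studying them through their
polytopal fibres was developed by Mohammadi, Monin and Parisi \cite{MMP}. For
complete flags the cyclic polytope is replaced by a degenerate configuration,
whose matroid is essentially the Catalan matroid of \cite{Ar,BMN}.

The final section concerns topology. We answer \cite[Problem~5.3]{BKX}
positively for flags of every type whenever $V$ has dimension or codimension
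at most three (Theorem~\ref{t:ball}). For tree amplituhedra this was proved
for $\dim V=1$ in \cite{BGPZ} and for $\dim V\le2$ by Bloch and Karp
\cite{BK:flows}. As in \cite{BK:flows}, we apply the contractive flow method
of Galashin, Karp and Lam \cite{GKL} to a tridiagonal matrix. We do not settle
either problem for general $V$, nor the tiling problem for partial flags.

\section{Preliminaries}\label{s:prelim}

\subsection{}
We write $[a,b]=\{a,\dots,b\}$. Let $\B_n$ be the manifold of complete flags
$U=(U_1\subset\dots\subset U_n)$ in $\R^n$. For $I\subseteq[1,n]$ let
$\Delta_I(U)$ be the corresponding Pl\"ucker coordinate of $U_{|I|}$. The
coordinates of a given size are defined up to a common factor. The totally
positive part $\B_n^{>0}$ and the totally nonnegative part $\B_n^{\ge0}$
consist of the flags whose coordinates can all be taken positive,
respectively nonnegative. This agrees with the definition of Lusztig
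\cite{Lus}, and $\B_n^{\ge0}$ is the closure of $\B_n^{>0}$, see
\cite{BK:two}. The totally positive and totally nonnegative parts of a partial
flag manifold are the images of $\B_n^{>0}$ and $\B_n^{\ge0}$.

\subsection{}\label{s:cells}
A \emph{cell} is a nonempty intersection of $\B_n^{\ge0}$ with a Bruhat cell
and an opposite Bruhat cell. By a theorem of Rietsch \cite{Rie} each cell is
homeomorphic to a Euclidean space. We will use the following criterion.
\begin{quote}
Two flags in $\B_n^{\ge0}$ lie in the same cell if and only if the same
Pl\"ucker coordinates vanish on them.
\end{quote}
Indeed, the two Bruhat cells containing a flag are determined by its
lexicographically first and last nonzero coordinates of each size. The
converse is \cite[Theorem~7.1]{TW}.

\subsection{}\label{s:def}
Let $J=\diag(1,-1,1,\dots)$. A subspace of $\R^n$ is totally positive if its
Pl\"ucker coordinates can be taken positive. A subspace $V$ is totally
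negative if $JV$ is totally positive, or equivalently if $V^\perp$ is totally
positive. Such a $V$ is transverse to every member of a totally nonnegative
flag \cite{BKX}. On the flags of a fixed type which are transverse to $V$ we
have the map
\begin{equation*}
\rho_V(U)=\bigl(U\cap V,\ (U+V)/V\bigr).
\end{equation*}
Its target is the product of a flag manifold of $V$ and a flag manifold of
$\R^n/V$. The image of the totally nonnegative flags is the \emph{flag
amplituhedron} of that type associated to $V$.

\subsection{}\label{s:hyperplane}
Until Section~\ref{s:ball} we consider complete flags, and $V$ is a
hyperplane. The case of a line is equivalent to this one, by the involution
$U\mapsto JU^\perp$ of $\B_n^{\ge0}$, which permutes the cells. A totally
negative hyperplane has a positive normal vector. Positive diagonal matrices
preserve every cell, so we may assume that
$V=\{x_1+\dots+x_n=0\}$.

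Let $r=n-1\ge2$, and identify $\R^r$ with $V$ by the map
$\partial e_a=e_a-e_{a+1}$. Then $\rho=\rho_V$ takes values in $\B_r$, and we
put
\begin{equation*}
\A=\rho(\B_n^{\ge0})\subset\B_r .
\end{equation*}

\begin{defn}
A \emph{tile} is a cell of dimension $\dim\B_r$ on which $\rho$ is injective.
A \emph{tiling} is a set of tiles whose images are pairwise disjoint and have
dense union in $\A$.
\end{defn}

A line not contained in $V$ is spanned by a unique vector with coordinate sum
$1$, and this vector is $e_n+\partial c$ for a unique $c\in\R^r$. The flags
transverse to $V$ with a given image $X\in\B_r$ are therefore the flags
$U(X,c)$ defined by
\begin{equation*}
U(X,c)_j=\partial X_{j-1}+\R(e_n+\partial c),\qquad c\in\R^r .
\end{equation*}

Let $S$ be the operator $(Sx)_a=x_1+\dots+x_a$ on $\R^n$. Its matrix is lower
unitriangular with nonnegative minors. For $U=U(X,c)$ we have
\begin{equation}\label{e:S}
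SU_j=(X_{j-1}\oplus0)+\R(c,1),
\end{equation}
and hence $\Delta_I(X)=\Delta_{I\cup\{n\}}(SU)$. By the Cauchy--Binet formula
$\Delta_I(X)$ is a fixed nonzero linear combination of the Pl\"ucker
coordinates of $U$, with nonnegative coefficients. This gives the following.

\begin{lem}\label{l:easy}
We have $\rho(\B_n^{\ge0})\subseteq\B_r^{\ge0}$ and
$\rho(\B_n^{>0})\subseteq\B_r^{>0}$. The set of $U\in\B_n^{\ge0}$ with
$\rho(U)\in\B_r^{>0}$ is a union of cells. \qed
\end{lem}

\section{Triangular schemes}\label{s:schemes}

\subsection{}
A \emph{scheme} in $\R^r$ is a family of vectors $B_{a,b}$, where
$1\le a\le b\le r$, such that $B_{a,a}=e_a$ and
\begin{equation}\label{e:scheme}
B_{a,b}=\alpha_{a,b}B_{a,b-1}+\beta_{a,b}B_{a+1,b}\qquad(a<b)
\end{equation}
for some positive weights $\alpha_{a,b},\beta_{a,b}$. Such recursions are the
corner cutting algorithms of approximation theory, see \cite{GM}.

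The \emph{level} of $B_{a,b}$ is $r-b+a$. There are $j$ vectors of level $j$.
Their matrix is a product of nonnegative bidiagonal matrices of full rank, so
their spans form a totally nonnegative flag. We call it the flag of the
scheme.

\begin{lem}\label{l:exists}
Every $X\in\B_r^{>0}$ is the flag of a scheme. The vectors of this scheme are
unique up to positive factors, and can be chosen to depend continuously on
$X$.
\end{lem}

\begin{proof}
Let $j=r-b+a$ and $N=[1,r]\setminus[a,b]$, so that $|N|=j-1$. The vectors in
$X_j$ supported on $[a,b]$ form a line. By Cramer's rule it is spanned by a
vector $B_{a,b}$ whose entry at $x\in[a,b]$ is a fixed positive multiple of
$\Delta_{N\cup\{x\}}(X)$. We may normalize the entries to have sum $1$.

For $a<b$ the vectors in $X_{j+1}$ supported on $[a,b]$ form a plane, with
basis $B_{a,b-1}$, $B_{a+1,b}$. This plane contains $B_{a,b}$, which gives
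\eqref{e:scheme}. The entries at $a$ and $b$ show that both weights are
positive.
\end{proof}

\subsection{}
The \emph{side vectors} of a scheme are
\begin{equation*}
v_b=B_{1,b}\quad(1\le b\le r),\qquad v_{r+a}=B_{a,r}\quad(1\le a\le r).
\end{equation*}
The two side vectors of level $j$ are $v_{r+1-j}$ and $v_{r+j}$. In particular
$v_r=v_{r+1}$. Both $v_1,\dots,v_r$ and $v_{r+1},\dots,v_{2r}$ are triangular
bases of $\R^r$.

Call a set $\sigma\subset[1,2r]$ \emph{admissible} if $|\sigma|=r$ and
\begin{equation}\label{e:adm}
|\sigma\cap[r+1-j,r+j]|\le j\qquad\text{for all }j\in[1,r].
\end{equation}
Read the indices in the order $r,r+1,r-1,r+2,\dots$, taking a step down for a
member of $\sigma$ and a step up otherwise. Condition \eqref{e:adm} says that
the path never goes below height $-1$. Adding an up step at the start and a
down step at the end gives a bijection with Dyck paths of length $2r+2$. So
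there are $C_n=\frac1{n+1}\binom{2n}n$ admissible sets.

\begin{lem}\label{l:matroid}
Let $\sigma=\{i_1<\dots<i_r\}\subset[1,2r]$. For any scheme,
$\det(v_{i_1},\dots,v_{i_r})$ is positive if $\sigma$ is admissible, and is
zero otherwise.
\end{lem}

\begin{proof}
The $v_i$ with $i\in[r+1-j,r+j]$ lie in the span of the $j$ vectors of level
$j$. So the determinant vanishes if \eqref{e:adm} fails.

View \eqref{e:scheme} as a triangular planar network, with sources
$e_1,\dots,e_r$ along the base and an edge from each side vertex to a sink
labelled by its index. The apex has two such edges. The sinks $1,\dots,2r$
occur in order along the boundary. By the Lindstr\"om--Gessel--Viennot lemma
\cite{GV} the determinant is the sum of the positive weights of all families
of vertex-disjoint paths from the sources to the sinks in $\sigma$.

For admissible $\sigma$ we construct such a family. Send the first
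$|\sigma\cap[1,r]|$ paths to the left side and the rest to the right side. At
each level let the remaining left paths occupy the leftmost vertices, and the
remaining right paths the rightmost vertices. This can be maintained, because
the vertex in position $a$ from one end has edges to those of the positions
$a-1$ and $a$ from that end which exist at the next level. When the outermost
path of a group leaves through its sink, the others move one position outward.
Otherwise they keep their positions. The number of paths at level $j$ is the
left hand side of \eqref{e:adm}, so the two groups never meet.
\end{proof}

\subsection{}
Given a scheme, let $K$ be the cone spanned by all side vectors, and let
$K_\sigma$ be the cone spanned by the $v_i$ with $i\in\sigma$. A family $\T$
of admissible sets \emph{dissects} $K$ if the cones $K_\sigma$, $\sigma\in\T$,
have disjoint interiors and cover $K$. In terms of indicator functions this
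means that $\sum_{\sigma\in\T}\chi_{K_\sigma}=\chi_K$ almost everywhere.

Let $\T_0$ be the family of those admissible sets which are disjoint unions
of pairs $\{i,i+1\}$ if $r$ is even, and disjoint unions of $\{1\}$ and such
pairs if $r$ is odd.

\begin{lem}\label{l:dissect}
The family $\T_0$ dissects $K$ for every scheme. If a family $\T$ dissects $K$
for one scheme, then it does so for all schemes.
\end{lem}

\begin{proof}
By Lemma~\ref{l:matroid} the matrix $(v_1,\dots,v_{2r})$ is a limit of
matrices with positive maximal minors. The columns of such a matrix span the
cone over a cyclic polytope. The $r$-element sets of the shape used to define
$\T_0$, admissible or not, form one of the two standard triangulations of this
polytope \cite[Section~6.1]{DRS}.

Now take a point lying in no proper subspace spanned by side vectors. All the
vectors involved lie in an open half-space. So for a close enough
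approximation the point lies in none of the cones indexed by inadmissible
sets, and its membership in $K$ and in each admissible $K_\sigma$ is unchanged.
This proves the first statement.

It follows that $\T$ dissects $K$ if and only if
$\sum_{\T}\chi_{K_\sigma}=\sum_{\T_0}\chi_{K_\sigma}$ almost everywhere. These
are bounded functions supported on the nonnegative orthant, so they are
determined by their Laplace transforms. Put $\ell_i(y)=\langle v_i,y\rangle$.
For $\sigma=\{i_1<\dots<i_r\}$ admissible and $y\in\R_{>0}^r$,
Lemma~\ref{l:matroid} gives
\begin{equation*}
\Bigl(\int_{K_\sigma}e^{-\langle x,y\rangle}dx\Bigr)\,
dy_1\wedge\dots\wedge dy_r
=\frac{d\ell_{i_1}}{\ell_{i_1}}\wedge\dots\wedge\frac{d\ell_{i_r}}{\ell_{i_r}}
=:\omega_\sigma .
\end{equation*}
Thus $\T$ dissects $K$ if and only if
$\sum_{\T}\omega_\sigma=\sum_{\T_0}\omega_\sigma$. By the theorem of Orlik and
Solomon \cite{OS}, the linear relations among the $\omega_\sigma$ depend only
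on which subsets of the $\ell_i$ are linearly dependent. By
Lemma~\ref{l:matroid} these subsets are the same for all schemes.
\end{proof}

The scheme with all weights equal to $1$ has side vectors
\begin{equation}\label{e:pascal}
v_b=\sum_{x=1}^b\binom{b-1}{x-1}e_x,\qquad
v_{r+a}=\sum_{x=a}^r\binom{r-a}{x-a}e_x .
\end{equation}
We call its cone $K$ the \emph{Pascal cone}.

\section{The fibres of $\rho$}\label{s:fibres}

Let $X\in\B_r^{>0}$, choose a scheme with flag $X$, and let
$\one=(1,\dots,1)\in\R^r$. Given $c\in\R^r$, define $t\in\R^{2r}$ by
\begin{equation}\label{e:t}
\one-c=\sum_{i\le r}t_iv_i,\qquad c=\sum_{i>r}t_iv_i .
\end{equation}
This identifies the flags $U(X,c)$ with the solutions of
$\sum_it_iv_i=\one$. The signs of the $t_i$ do not depend on the scheme
chosen. In this section we prove the following.

\begin{prop}\label{p:fibre}
\begin{enumerate}
\item The flag $U(X,c)$ is totally nonnegative if and only if $t_i\ge0$ for
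all $i$.
\item For $\sigma\subseteq[1,2r]$ let $Z_\sigma$ be the set of flags $U(X,c)$
with $X\in\B_r^{>0}$, with $t_i>0$ for $i\in\sigma$, and with $t_i=0$ for
$i\notin\sigma$. The nonempty sets $Z_\sigma$ are exactly the cells which
$\rho$ maps into $\B_r^{>0}$.
\end{enumerate}
\end{prop}

First we relate the $t_i$ to the extremal Pl\"ucker coordinates.

\begin{lem}\label{l:necessary}
Let $U=U(X,c)$ and $j\in[1,r]$. Then $t_{r+j}=0$ if and only if
$\Delta_{[1,j]}(U)=0$, and $t_{r+1-j}=0$ if and only if
$\Delta_{[n+1-j,n]}(U)=0$. If $U$ is totally nonnegative then all $t_i\ge0$.
\end{lem}

\begin{proof}
By \eqref{e:S} the subspace $SU_j$ has the basis
$(v_{r+1},0),\dots,(v_{r+j-1},0),(c,1)$. The matrix $(v_{r+1},\dots,v_{2r})$
is lower triangular with positive diagonal. So in this basis
$\Delta_{[1,j-1]\cup\{n\}}(SU)$ is positive, and $\Delta_{[1,j]}(SU)$ is a
positive multiple of $t_{r+j}$. The statements about $t_{r+j}$ follow, since
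$S$ preserves both $\Delta_{[1,j]}$ and total nonnegativity.

Reversing the coordinates of $\R^n$ preserves $\B_n^{\ge0}$. It replaces $X$
by its reverse and $c$ by the reverse of $\one-c$, and it exchanges the two
sides of the scheme. This gives the statements about $t_{r+1-j}$.
\end{proof}

For the converse it is convenient to drop the equation $\sum t_iv_i=\one$.
Suppose that $t\in\R_{\ge0}^{2r}$ and that $\varphi=\sum_it_iv_i$ has positive
entries. Put
\begin{equation*}
d=\diag(\varphi),\qquad
U[X,t]=U\Bigl(d\inv X,\ d\inv\sum_{i>r}t_iv_i\Bigr).
\end{equation*}
This flag depends continuously on $t$. If $t$ is given by \eqref{e:t} then
$U[X,t]=U(X,c)$.

\begin{lem}\label{l:lift}
Let $t\in\R_{>0}^{2r}$. Then $U[X,t]$ is the flag of a scheme in $\R^n$. Its
weights are given by fixed subtraction-free rational expressions in $t$ and
the weights $\alpha,\beta$ of the scheme for $X$.
\end{lem}

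\begin{proof}
Starting from the apex, define positive numbers $w_{a,b}=l_{a,b}+m_{a,b}$ by
\begin{equation*}
l_{a,b}=\begin{cases}t_b,&a=1,\\ \beta_{a-1,b}\,w_{a-1,b},&a>1,\end{cases}
\qquad
m_{a,b}=\begin{cases}t_{r+a},&b=r,\\ \alpha_{a,b+1}\,w_{a,b+1},&b<r.\end{cases}
\end{equation*}
When $\sum t_iv_i$ is expanded by \eqref{e:scheme} one level at a time, the
vector $B_{a,b}$ receives the total coefficient $w_{a,b}$. In particular
$w_{a,a}=\varphi_a$. Set
\begin{equation*}
\theta_{a,b}=\frac{m_{a,b}}{w_{a,b}},\qquad
\bar\theta_{a,b}=\frac{l_{a,b}}{w_{a,b}}=1-\theta_{a,b},\qquad
\hat B_{a,b}=w_{a,b}\,d\inv B_{a,b}.
\end{equation*}
Then $\hat B_{a,a}=e_a$, and \eqref{e:scheme} becomes
\begin{equation}\label{e:hat}
\hat B_{a,b}=\theta_{a,b-1}\hat B_{a,b-1}+\bar\theta_{a+1,b}\hat B_{a+1,b}.
\end{equation}
So $\hat B$ is a scheme with flag $d\inv X$.

Define a scheme $D$ in $\R^n$ by $D_{a,a}=e_a$ and
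\begin{equation*}
D_{a,b+1}=\theta_{a,b}D_{a,b}+\bar\theta_{a,b}D_{a+1,b+1}
\qquad(1\le a\le b\le r).
\end{equation*}
We claim that
\begin{equation}\label{e:difference}
D_{a,b}-D_{a+1,b+1}=\partial\hat B_{a,b}.
\end{equation}
For $a=b$ this is the definition of $\partial$. For $a<b$ induction on $b-a$
gives
\begin{align*}
D_{a,b}-D_{a+1,b}&=\theta_{a,b-1}(D_{a,b-1}-D_{a+1,b})
=\theta_{a,b-1}\,\partial\hat B_{a,b-1},\\
D_{a+1,b}-D_{a+1,b+1}&=\bar\theta_{a+1,b}(D_{a+1,b}-D_{a+2,b+1})
=\bar\theta_{a+1,b}\,\partial\hat B_{a+1,b}.
\end{align*}
Adding these and using \eqref{e:hat} proves \eqref{e:difference}.

In the same way we obtain
$D_{a,n}-D_{a+1,n}=\theta_{a,r}\partial\hat B_{a,r}
=t_{r+a}\,\partial d\inv v_{r+a}$. Summing over $a$ gives
\begin{equation*}
D_{1,n}=e_n+\partial\Bigl(d\inv\sum_{i>r}t_iv_i\Bigr).
\end{equation*}
The span of the $j$ vectors of level $j$ in $D$ contains $D_{1,n}$. By
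\eqref{e:difference} it also contains $\partial d\inv X_{j-1}$. So it equals
$U[X,t]_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fibre}]
One direction of (1) is in Lemma~\ref{l:necessary}. Conversely, suppose
$U=U(X,c)$ lies in $Z_\sigma$ for some $\sigma$. Let $t^\varepsilon$ be
obtained from $t$ by replacing each zero entry by $\varepsilon>0$. Then
$U=\lim_{\varepsilon\to0}U[X,t^\varepsilon]$, and this is totally nonnegative
by Lemma~\ref{l:lift}. So (1) holds.

For $I\subseteq[1,n]$ consider the continuous function
$\delta_I=\Delta_I/\sum_{|I'|=|I|}\Delta_{I'}$ on $\B_n^{\ge0}$. By
Lemma~\ref{l:lift} and the Cauchy--Binet formula,
$\delta_I(U[X,t^\varepsilon])$ is a quotient of two polynomials with
nonnegative coefficients in $\varepsilon$, $\alpha$, $\beta$ and the $t_i$
with $i\in\sigma$. These polynomials depend only on $I$ and $\sigma$. Their
orders of vanishing at $\varepsilon=0$ are the same for all positive values of
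the other variables. So whether $\delta_I(U)$ vanishes depends only on $I$ and
$\sigma$. By Section~\ref{s:cells}, $Z_\sigma$ lies in a single cell.

By (1) the $Z_\sigma$ partition the set of $U\in\B_n^{\ge0}$ with
$\rho(U)\in\B_r^{>0}$. By Lemmas~\ref{l:easy} and~\ref{l:necessary} each
$Z_\sigma$ is a union of cells. This proves (2).
\end{proof}

Write $K(X)$ and $K_\sigma(X)$ for the cones of a scheme with flag $X$. Part
(1) of the proposition gives
\begin{equation}\label{e:A}
\A\cap\B_r^{>0}=\{X\in\B_r^{>0}\mid\one\in K(X)\}.
\end{equation}
This set contains $\rho(\B_n^{>0})$, so it is dense in $\A$.

\section{Tiles and tilings of $\A$}\label{s:tilings}

We can now state and prove the main result.

\begin{thm}\label{t:tilings}
\begin{enumerate}
\item The tiles are exactly the cells $Z_\sigma$ with $\sigma$ admissible.
There are $\frac1{n+1}\binom{2n}n$ of them.
\item Let $\T$ be a family of admissible sets. Then
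$\{Z_\sigma\mid\sigma\in\T\}$ is a tiling of $\A$ if and only if $\T$ dissects
the Pascal cone.
\end{enumerate}
In particular $\T_0$ gives a tiling, and so does every triangulation of the
vector configuration \eqref{e:pascal}.
\end{thm}

\begin{proof}
We will repeatedly use the following consequence of Lemma~\ref{l:exists}. If
$\varphi\in\R_{>0}^r$ and $d=\diag(\varphi)$, then $d\inv$ carries $K(X)$ to
$K(d\inv X)$, carries $K_\sigma(X)$ to $K_\sigma(d\inv X)$, and sends
$\varphi$ to $\one$. We call this rescaling by $\varphi$. Note that interior
points of $K(X)$ have positive entries.

Let $\sigma$ be admissible. By Lemma~\ref{l:matroid} the $v_i$ with
$i\in\sigma$ form a basis. So the equation $\sum_{i\in\sigma}t_iv_i=\one$ has
a unique solution, which depends continuously on $X$. Hence $\rho$ maps
$Z_\sigma$ homeomorphically onto
\begin{equation*}
Y_\sigma=\{X\in\B_r^{>0}\mid\one\in\operatorname{int}K_\sigma(X)\}.
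\end{equation*}
This set is open, and rescaling shows that it is nonempty. So $Z_\sigma$ is a
tile by Proposition~\ref{p:fibre}.

Conversely let $Z$ be a tile. By invariance of domain $\rho(Z)$ is open in
$\B_r$. It lies in $\B_r^{\ge0}$ and therefore meets $\B_r^{>0}$. By
Lemma~\ref{l:easy} and Proposition~\ref{p:fibre} we have $Z=Z_\sigma$ for some
$\sigma$. Take $X\in\rho(Z)$. The equation $\sum_{i\in\sigma}t_iv_i=\one$ has
exactly one positive solution, so these $v_i$ are linearly independent. For
all $\varphi$ near $\one$ the flag $\diag(\varphi)\inv X$ lies in $\rho(Z)$,
so $\varphi\in K_\sigma(X)$. Hence these $v_i$ also span $\R^r$, and $\sigma$
is admissible. This proves (1).

By Lemma~\ref{l:dissect}, for (2) it suffices to show that $\T$ gives a tiling
if and only if it dissects $K(X)$ for every $X\in\B_r^{>0}$.

Suppose that $\T$ dissects every $K(X)$. Then the sets $Y_\sigma$,
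$\sigma\in\T$, are disjoint. Let $X$ lie in the set \eqref{e:A}. Then
$\one\in K_\sigma(X)$ for some $\sigma\in\T$, so $\one$ is a limit of interior
points $\varphi$ of $K_\sigma(X)$. The flags $\diag(\varphi)\inv X$ lie in
$Y_\sigma$ and converge to $X$. Since \eqref{e:A} is dense in $\A$, we have a
tiling.

Suppose that $\T$ gives a tiling, and let $X\in\B_r^{>0}$. If two of the cones
$K_\sigma(X)$ had a common interior point, then rescaling by it would give a
flag in two of the $Y_\sigma$. If the cones did not cover $K(X)$, then some
interior point of $K(X)$ would lie in none of them. After rescaling we could
assume that this point is $\one$. The conditions
$\one\in\operatorname{int}K(X)$ and $\one\notin K_\sigma(X)$ are open in $X$.
So by \eqref{e:A} there would be a nonempty open subset of $\A$ meeting no
$Y_\sigma$ with $\sigma\in\T$. Both are impossible, and $\T$ dissects $K(X)$.
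\end{proof}

For example, let $n=4$. The vectors \eqref{e:pascal} are
\begin{equation*}
(1,0,0),\quad(1,1,0),\quad(1,2,1),\quad(1,2,1),\quad(0,1,1),\quad(0,0,1).
\end{equation*}
Projectively $v_1,v_2,v_5,v_6$ are the vertices of a quadrilateral, and
$v_3=v_4$ lies on the edge $v_2v_5$. There are $14$ tiles. The family
$\T_0=\{123,145,156\}$ gives a tiling by three of them, and $\{125,156\}$
gives a tiling by two.

\section{Flag amplituhedra which are balls}\label{s:ball}

We return to the setting of Section~\ref{s:def}, with flags of arbitrary type.

\begin{thm}\label{t:ball}
Let $V$ be a nonzero proper totally negative subspace of $\R^n$, of dimension
or codimension at most three. Then every flag amplituhedron associated to $V$
is homeomorphic to a closed ball. In particular $\A$ is a closed ball of
dimension $\binom{n-1}2$.
\end{thm}

By a \emph{Jacobi matrix} we mean a real tridiagonal matrix, not necessarily
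symmetric, whose entries next to the diagonal are positive.

\begin{lem}\label{l:jacobi}
For $V$ as in Theorem~\ref{t:ball} there is a Jacobi matrix $\tau$ with
$\tau V\subseteq V$.
\end{lem}

\begin{proof}
If a Jacobi matrix $\tau'$ preserves $V^\perp$, then its transpose preserves
$V$. If $\tau'$ preserves $JV$, then the Jacobi matrix $-J\tau'J$ preserves
$V$. So it suffices to treat a totally positive subspace of dimension
$k\le3$, where $0<k<n$.

Write this subspace as the column space of an $n\times k$ matrix with positive
maximal minors and rows $z_1,\dots,z_n$. Put $z_0=z_{n+1}=0$. We need an
endomorphism $\xi$ of $\R^k$ such that
\begin{equation}\label{e:xi}
\xi z_i\in\R_{>0}\,z_{i-1}+\R z_i+\R_{>0}\,z_{i+1}\qquad(1\le i\le n).
\end{equation}
For $k=1$ any $\xi$ will do. For $k\ge2$ the vectors $z_1$ and $z_n$ are
independent, so we can choose $\xi_1$ with $\xi_1z_1=z_2$ and
$\xi_1z_n=z_{n-1}$.

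Let $k=2$. For $1<i<n$ the vectors $z_{i-1}$ and $z_{i+1}$ lie on opposite
sides of the line $\R z_i$. So the right hand side of \eqref{e:xi} is all of
$\R^2$, and we may take $\xi=\xi_1$.

Let $k=3$, put $z=z_1+\dots+z_n$, and define
\begin{equation*}
\xi x=\det(z_1,x,z_n)\,z+\varepsilon\,\xi_1x,\qquad\varepsilon>0 .
\end{equation*}
Then \eqref{e:xi} holds for $i=1$ and $i=n$. For $1<i<n$ the right hand side
of \eqref{e:xi} is the open cone of vectors $x$ with
\begin{equation*}
\det(x,z_i,z_{i+1})>0\quad\text{and}\quad\det(z_{i-1},z_i,x)>0 .
\end{equation*}
Each of these two functions of $x$ is nonnegative on all the $z_j$ and
positive on at least one of them. So the cone contains $z$. Since
$\det(z_1,z_i,z_n)>0$, condition \eqref{e:xi} holds for small $\varepsilon$.
\end{proof}

We use the following special case of \cite[Lemma~2.3]{GKL}. Let $f_s$ be a
flow on $\R^N$ which multiplies the coordinates by $e^{-\mu_1s},\dots,
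e^{-\mu_Ns}$, where all $\mu_i>0$. If $Q\subset\R^N$ is nonempty, bounded and
open, and $f_s(\overline Q)\subseteq Q$ for all $s>0$, then $\overline Q$ is
homeomorphic to a closed $N$-dimensional ball.

\begin{proof}[Proof of Theorem~\ref{t:ball}]
Fix a type of flag. Let $M$ be the target of $\rho_V$, and let $Q\subseteq M$
be the image of the totally positive flags. The map $\rho_V$ is equivariant
for the stabilizer of $V$ in $GL_n(\R)$, which acts transitively on $M$. So
$\rho_V$ is a submersion and $Q$ is open. The flag amplituhedron is the
compact set $\overline Q$.

Take $\tau$ from Lemma~\ref{l:jacobi}. Its eigenvalues are real and distinct,
and $\exp(s\tau)$ has all minors positive for $s>0$, see \cite{Lus,BK:flows}.
This flow preserves $V$. So it induces a flow $f_s$ on $M$ which is compatible
with $\rho_V$. For $s>0$ the matrix $\exp(s\tau)$ takes totally nonnegative
flags to totally positive ones, and hence $f_s(\overline Q)\subseteq Q$.

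Apply the Perron--Frobenius theorem to the exterior powers of $\exp(s\tau)$.
It shows that all totally nonnegative flags converge to the same flag as
$s\to\infty$. So all of $\overline Q$ converges under $f_s$ to one point of
$M$.

Choose bases of eigenvectors for $\tau$ in $V$ and in $\R^n/V$. The set of
points of $M$ converging to a given fixed point is a product of two Schubert
cells. In our case it contains $Q$, so both Schubert cells are open. Their
echelon coordinates identify the product with $\R^N$, where $N=\dim M$, and
$f_s$ multiplies each coordinate by a factor $e^{-\mu s}$ with $\mu>0$. This
chart contains the compact set $\overline Q$, so the lemma quoted above
applies.
\end{proof}

\end{document}
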